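# Finite sections of the classical inequalities in ℓ^p: a nonlinear Widom–Wilf theorem to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $1<p<\infty$ we prove a complete asymptotic expansion for the $\ell^p$ norms of the $N\times N$ sections of nonnegative matrices that are asymptotically homogeneous of degree $-1$, under positivity and subcriticality assumptions satisfied by the classical examples. The expansion comes from a quantization rule whose singular part depends only on the Mellin transform of the kernel. For the Hilbert matrix it begins
$$\|H_N\|_p=\frac{\pi}{\sin(\pi/p)}-\frac{2\pi^5}{pp'\sin^3(\pi/p)\,\log^2N}+O\Big(\frac1{\log^3N}\Big).$$

## 1. Introduction

### Previous results

How much does the best constant in a classical inequality decrease when only $N$ variables are allowed? The sharp answers known to me are of two kinds.

*Spectral results for $p=2$.* De Bruijn and Wilf [4] proved
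$$\|H_N\|_2=\pi-\frac{\pi^5}{2\log^2N}+O\Big(\frac{\log\log N}{\log^3N}\Big).$$
Building on Widom [12], Wilf [13] obtained two terms, with the same error, for symmetric decreasing homogeneous kernels. Štampach [11] obtained higher terms for Hardy's inequality in $\ell^2$.

*Results based on a scalar recurrence.* De Bruijn [3] found the first correction for Carleman's inequality. Gao [6] found it for weighted Hardy inequalities with $p\ge2$; see also Gadjev [5]. Huang [9] recently proved a complete expansion for unweighted power means, which includes Hardy's inequality for all $p$, and raised the question of a broader universality class.

Neither method applies to Hilbert's inequality with $p\ne2$, whose extremal equation is nonlinear and nonlocal. Finite sections of such forms were also considered by Bolmarcich [1]. I have not been able to consult that paper, and I claim no priority for the order of magnitude $(\log N)^{-2}$. I know of no earlier sharp constant for general kernels when $p\ne2$, and of no complete expansion for general kernels even when $p=2$.

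### The new result

Fix $1<p<\infty$ and put $p'=p/(p-1)$. Let $A=(a_{nk})_{n,k\ge1}$ be a nonnegative matrix with sections $A_N$. Let $K(x,y)\ge0$ be measurable and homogeneous of degree $-1$, and set
$$M(z)=\int_0^\infty K(1,y)y^{-z}\,dy,\qquad \Lambda=M(1/p).$$
Put $a(x,y)=a_{\lfloor x\rfloor,\lfloor y\rfloor}$ for $x,y\ge1$, and $a(x,y)=0$ otherwise. We assume the following.

**(H1)** $M$ is finite near $1/p$. Moreover $a_{nk}>0$ for $k\le n$, and $K(x,y)>0$ for $y<x$.

**(H2)** For some $\eta>0$ and both $z=1/p\pm\eta$,
$$\int_0^\infty|a-K|\Big(\frac xy\Big)^zdy\le Cx^{-\eta}\quad(x\ge1),\qquad 
\int_0^\infty|a-K|\Big(\frac yx\Big)^{1-z}dx\le Cy^{-\eta}\quad(y\ge1).$$

**(H3)** For some $c>0$, we have $\|Ax\|_p^p+c|x_1|^p\le\Lambda^p\|x\|_p^p$ on $\ell^p$.

Some condition like (H3) is needed: enlarging $a_{11}$ preserves (H1) and (H2) but eventually pushes the norm above $\Lambda$.

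**Theorem 1.** *Assume (H1)–(H3). Put $b=1/(pp')$ and $c_j=(\log M)^{(j)}(1/p)$.*

*(i) There are real numbers $\kappa,B_2,B_3,\dots$ such that, for every $J$,*
$$\log\frac{\Lambda}{\|A_N\|_p}=\sum_{j=2}^J\frac{B_j}{(\log N+\kappa)^j}+O\big((\log N)^{-J-1}\big),$$
*where*
$$B_2=2\pi^2bc_2,\qquad B_3=0,\qquad B_4=-\frac{2\pi^4b}{3}\Big((1-3b)c_4-(1-4b)\frac{c_3^2}{c_2}\Big).$$

*(ii) Put $\varepsilon_N=pp'\log(\Lambda/\|A_N\|_p)$. For large $N$, let $w_N$ be the root near $0$, in the upper half-plane, of*
$$M\Big(\frac1p+\frac w{p'}\Big)^{1/p}M\Big(\frac1p-\frac wp\Big)^{1/p'}=\|A_N\|_p .$$
*There are real numbers $\tau_0=-\kappa,\tau_1,\dots$ such that, for every $J$,*
$$\log N=\operatorname{Re}\frac{2\pi i}{w_N}+\sum_{j<J}\tau_j\varepsilon_N^j+O(\varepsilon_N^J).$$

**Corollary 2.** *Theorem 1 applies, for every $1<p<\infty$, to:*

1. *$a_{nk}=K(n,k)$, whenever $K\not\equiv0$, $M$ is finite near $1/p$, and $x^{-1/p'}y^{-1/p}K(x,y)$ is nonincreasing in each variable;*
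2. *the Hilbert matrix $H=(1/(n+k-1))$;*
3. *the Cesàro matrices of every order $\nu>0$.*

Class 1 contains Wilf's kernels and needs no symmetry. It is the setting of Hardy–Littlewood–Pólya [7, Theorem 318], with $M$ required to be finite on an interval. For the Hilbert matrix, $M(z)=\pi/\sin\pi z$ and
$$B_2=\frac{2\pi^4b}{\sin^2(\pi/p)},\qquad B_4=-\frac{4\pi^8b\,\big(1-b-2b\sin^2(\pi/p)\big)}{3\sin^4(\pi/p)}.$$
For $H$ and $p=2$ we also show that $\kappa=\gamma_E+9\log2$, where $\gamma_E$ is Euler's constant.

For Hardy's inequality, $M(z)=1/(1-z)$. Expanding $\Lambda^p-\|A_N\|_p^p$ with $q=1/(p-1)$ recovers Huang's coefficients $A_2=2\pi^2(1+q)\Lambda^p$ and $A_4=-\frac{\pi^2}3(2q^2+5q+5)A_2$. We do not treat the nonpositive exponents or the parameter analyticity in [9], and we do not claim that the series converge.

### Method and conventions

We construct approximate positive solutions of the extremal equation. In the bulk, a formal slow-manifold reduction replaces the missing recurrence by an ordinary differential equation. At each end we solve a nonlinear half-line problem to all orders.

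The logarithmic variables come from [4]. The passage-time and phase viewpoint comes from [3, 9]. Section 5 uses the nonlinear power iteration of [2] and a cutoff argument familiar from criticality theory [10]. We also use Borel's lemma, the Malgrange preparation and division theorems [8], and Wiener's lemma for polynomially weighted convolution algebras.

Write $\langle s\rangle=1+|s|$. A function is *rapid* if it is $O(\langle s\rangle^{-n})$ on $s\ge0$ for every $n$. Functions on $[0,\infty)$ are extended to $s<0$ by their value at $0$ when necessary.

## 2. Proof of Corollary 2

In case 1, the function $\tilde K=x^{-1/p'}y^{-1/p}K$ is monotone and homogeneous of degree $-2$, hence positive and continuous. For $x,y\ge1$ and $\theta=\max(1/2,\,1-1/\min(x,y))$,
$$\tilde K(x,y)\le\tilde K(\lfloor x\rfloor,\lfloor y\rfloor)\le\theta^{-2}\tilde K(x,y).$$
Thus $|a-K|\le CK\cdot(x^{-\eta}+y^{-\eta})$ for all $x,y>0$ and $0<\eta\le1$. The same bound holds in case 2 with $K=1/(x+y)$. It implies (H2) for small $\eta$.

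Take $\xi_n=n$ in case 1 and $\xi_n=n-\frac12$ in case 2. Comparison with integrals, by monotonicity and convexity respectively, gives
$$\sum_ka_{nk}\xi_k^{-1/p}<\Lambda\xi_n^{-1/p},\qquad \sum_na_{nk}\xi_n^{-1/p'}<\Lambda\xi_k^{-1/p'}.$$
By Hölder's inequality, $|(Ax)_n|^p\le\Lambda^{p-1}\xi_n^{-1/p'}\sum_ka_{nk}\xi_k^{1/p'}|x_k|^p$. Summing over $n$ gives (H3).

In case 3,
$$a_{nk}=\frac{\nu\,\Gamma(n)\Gamma(n-k+\nu)}{\Gamma(n+\nu)\Gamma(n-k+1)}\quad(k\le n),\qquad K=\nu(x-y)^{\nu-1}x^{-\nu}\mathbf 1_{y<x}.$$
Stirling's formula gives $|a-K|\le CK/(x-y)$ for $1\le y\le x-2$. The strip $|x-y|<2$ contributes $O(x^{-\nu})$ and $O(y^{-\nu})$ to the two integrals in (H2). The range $y<1$ contributes $O(x^{z-1})$ to the first. This proves (H2).

Finally, $A=\int_0^1E_\theta\,dm(\theta)$, where $dm=\nu(1-\theta)^{\nu-1}d\theta$ and
$$(E_\theta)_{nk}=\binom{n-1}{k-1}\theta^{k-1}(1-\theta)^{n-k}.$$
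The row sums of $E_\theta$ are $1$ and its column sums are $1/\theta$, so $\|E_\theta x\|_p^p\le\theta^{-1}\|x\|_p^p$. Since $\Lambda=\int\theta^{-1/p}dm$, Hölder's inequality gives
$$|(Ax)_n|^p\le\Lambda^{p-1}\int\theta^{1/p'}|(E_\theta x)_n|^p\,dm .$$
For $n=1$ the difference between the two sides is a positive multiple of $|x_1|^p$. Summing over $n$ gives (H3). ∎

## 3. Reduction to half-line problems

### Logarithmic variables

The conclusions of Theorem 1 are unchanged if $(A,p)$ is replaced by $(A^T,p')$, which replaces $M(z)$ by $M(1-z)$. Condition (H3) says that the first column can be multiplied by a number larger than $1$ while keeping the norm at most $\Lambda$. Also $(A^Ty)_1^{p'}\ge\sum_na_{n1}^{p'}y_n^{p'}$ for $y\ge0$.

After transposing and renaming, we may therefore assume that $A$ is positive **on and above** the diagonal, that $K(x,y)>0$ for $y>x$, that (H2) holds, and that
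$$\|Ax\|_p^p+\sum_kd_k|x_k|^p\le\Lambda^p\|x\|_p^p\qquad\text{with all }d_k>0.\tag{1}$$

Put $\alpha=1/p$, $\beta=1/p'$, and
$$k_-(r,s)=\Lambda^{-1}e^{\alpha r+\beta s}a(e^r,e^s),\qquad \mu(y)=\Lambda^{-1}e^{\alpha y}K(e^y,1).$$
Then $\mu$ is a probability density, positive on $(-\infty,0)$. Let $Y,Y'$ be independent with density $\mu$. Since $\mathbb Ee^{zY}=M(\alpha+z)/\Lambda$, the $c_j$ are the cumulants of $Y$. Write $\sigma^2=c_2$.

For an integral operator $Sf(r)=\int k(r,s)f(s)\,ds$ with $k\ge0$, define
$$Tu=\beta^{-1}\log S^*\big[(Se^{\alpha u})^{p-1}\big].$$
This map preserves order and commutes with adding constants.

Let $S_L,T_L$ correspond to $k_-$ restricted to $[0,L]^2$, where $L=\log(N+1)$. Averaging over unit intervals and changing variables gives $\|A_N\|_p=\Lambda\|S_L\|_p$. For bounded $u$,
$$\inf(T_Lu-u)\le-\varepsilon_N\le\sup(T_Lu-u).\tag{2}$$
For the lower bound, test $S_L$ on $f=e^{\alpha u}$. For the upper bound, integrate Hölder's inequality $|S_L\phi|^p\le(S_Lf)^{p-1}S_L(|\phi|^pf^{1-p})$.

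### The two ends

We use two kernels on $[0,\infty)^2$. The left end is $k_-$. The right end, after reflection, is $k_+(r,s)=\mu(s-r)$.

For either end put $\rho=S1$ and define Markov kernels
$$Q_1(s,dr)=e^{-\beta T0(s)}k(r,s)\rho(r)^{p-1}dr,\qquad Q_2(r,ds)=\rho(r)^{-1}k(r,s)\,ds.$$
Then
$$Tu=T0+\beta^{-1}\log Q_1e^{\beta m},\qquad m=\alpha^{-1}\log Q_2e^{\alpha u}.\tag{3}$$

**Lemma 3.** *Both ends have the following properties, with $\mu$ reflected at the right end.*

**(E1)** *For $r,s\ge0$,*
$$|T0(s)|+\int_{\mathbb R} e^{\eta|r-s|}\,|Q_1(s,dr)-\mu(r-s)dr|\le Ce^{-\eta s},$$
$$\int_{\mathbb R} e^{\eta|r-s|}\,|Q_2(r,ds)-\mu(r-s)ds|\le Ce^{-\eta r}.$$

**(E2)** *For each $R$, we have $\inf_{s\le R}Q_1Q_2(s,[R,\infty))>0$, and the densities of $Q_1(s,\cdot)$, $s\le R$, are uniformly integrable on bounded intervals.*

**(E3)** *For each $R$ there is $c_R>0$ with $\|Sf\|_p^p+c_R\int_0^R|f|^p\le\|f\|_p^p$.*

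*Proof.* At the left end, (H2) gives the integral bounds of (E1) for $k_-$ itself. Hence $\rho$ and $e^{\beta T0}$ are $1+O(e^{-\eta s})$. They are bounded below because $a_{nn}>0$, and (E1) follows. For (E2), pass through the first row of $A$, which is positive; the densities are locally bounded. Property (E3) follows from (1) and Jensen's inequality.

At the right end, $\rho(r)=\mathbb P(Y>-r)$ is increasing and lies in $(0,1)$ for $r>0$. The function
$$e^{\beta T0(s)}=\mathbb E\big[\rho(s-Y)^{p-1};\,Y<s\big]$$
is increasing, less than $1$, and positive at $0$. Integrating $|Sf|^p\le\rho^{p-1}S|f|^p$ gives (E3).

If $\mathbb P(Y>0)>0$, then $\rho$ is bounded below. Otherwise $Q_2(r,\cdot)$ is supported in $[0,r]$, and we set $Q_2(0,\cdot)=\delta_0$. In either case (E1) follows from the exponential moments of $Y$. Finally, $Q_1(s,dr)\le C\mu(s-r)dr$, and $Q_1(s,\cdot)$ gives each half-line $[R',\infty)$ a mass bounded below. Together with (E1), this gives (E2). ∎

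In Sections 4–7, $T$ is the map of either end, and $Y,Y'$ have that end's limiting density. The corresponding map on the whole line is
$$T_\infty u(s)=\beta^{-1}\log\mathbb E_Y\Big[\big(\mathbb E_{Y'}e^{\alpha u(s+Y-Y')}\big)^{\beta/\alpha}\Big].$$
For $u(s)=zs$, the difference $T_\infty u-u$ equals
$$\Phi(z)=\beta^{-1}\log\mathbb Ee^{\beta zY}+\alpha^{-1}\log\mathbb Ee^{-\alpha zY}.$$
Jensen's inequality gives $\Phi(z)\in(0,\infty]$ for real $z\ne0$. The equation defining $w_N$ is $\Phi(w_N)=-\varepsilon_N$.

### Basic estimates

Call $u$ *tame* if $|u(s)-u(s')|\le C_0\log(2+|s-s'|)$. Put $\|v\|_{s,n}=\sup_{s'}|v(s')|\langle s'-s\rangle^{-n}$.

Insert $u(s+y)=u(s)+\sum_ku_ky^k/k!$ into $T_\infty u(s)-u(s)$ and expand formally. This gives a series $\Theta=\sum_j\Theta_j$, where the polynomial $\Theta_j$ has weight $j$ when $u_k$ has weight $k$. Since $\alpha+\beta=1$,
$$\Theta_1=0,\qquad\Theta_2=\sigma^2\big(u_2+\tfrac12u_1^2\big).$$

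**Lemma 4.** *The following hold uniformly for tame $u$ with fixed $C_0$.*

*(a) $Tu-u$ is bounded. The derivative $P_u=DT(u)$ is the Markov operator obtained by weighting $Q_1(s,dr)Q_2(r,ds')$ by*
$$W=\frac{e^{\beta m(r)}}{(Q_1e^{\beta m})(s)}\,e^{\alpha(u(s')-m(r))}.$$
*We have $W^{\pm1}\le C\langle r-s\rangle^C\langle s'-r\rangle^C$ and*
$$|D^jT(u)[v_1,\dots,v_j](s)|\le C_{j,n}\prod_i\|v_i\|_{s,n}.$$
*The same statements hold for $T_\infty$.*

*(b) $Tu(s)-T_\infty u(s)=O(e^{-cs})$ and $(P_u-DT_\infty(u))v(s)=O(e^{-cs}\|v\|_{s,n})$.*

*(c) Let $0<t\le1$. If $|u^{(k)}|\le C_1t^k$ for $1\le k\le n+1$ on $[s-1/t,s+1/t]$, then*
$$T_\infty u(s)-u(s)=\sum_{j\le n}\Theta_j(u'(s),u''(s),\dots)+O(t^{n+1}).$$
*The last derivative may be a weak derivative.*

*Proof.* By (E1), the jumps of $Q_1$ and $Q_2$ have uniformly bounded moments of every order. Tameness and Jensen's inequality then bound $m-u$ and $Tu-u$, and hence give the bound on $W$. Derivatives of a logarithm of an exponential mean are cumulants of the tilted measure. The chain rule in (3) now gives (a).

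For (b), replace each kernel by its limit using (E1). After subtracting $u(s)$ from $u$, all integrands are polynomially bounded in the jumps.

For (c), let $v=u-u(s)$. Taylor's formula inside the interval and tameness outside it give
$$v(s+y)=\sum_{k=1}^n u^{(k)}(s)\frac{y^k}{k!}+O\big(t^{n+1}\langle y\rangle^{n+2}\big).$$
In particular $\|v\|_{s,n+2}=O(t)$. Expand $\theta\mapsto T_\infty(\theta v)(s)$ to order $n$, bound the remainder by (a), and substitute this formula. ∎

## 4. The bulk profile

We seek solutions of $T_\infty u-u=-\varepsilon$ whose slope $w=u'$ obeys an equation $w'=-g(w,\varepsilon)$. With $\mathcal D=-g\,\partial_w$, this requires
$$\Theta(w,\mathcal Dw,\mathcal D^2w,\dots)+\varepsilon=0.\tag{4}$$
Give $w$ weight $1$ and $\varepsilon$ weight $2$, and write $g=\sum_{n\ge2}g_n$ by weight. The weight-$n$ part of (4) is $-\sigma^2g_n$ plus terms determined by $g_2,\dots,g_{n-1}$. So (4) has a unique such formal solution, and
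$$g_2=\tfrac12w^2+\varepsilon/\sigma^2.$$

By Borel's lemma and a cutoff, choose a smooth $g$ with this Taylor series, equal to $1$ for $|w|\ge1$, such that $g\asymp w^2+\varepsilon$ for bounded $w$ and small $\varepsilon\ge0$. Having chosen $g$ for the left end, we use $g(-w,\varepsilon)$ for the right end. Put $\ell=\pi\sigma\sqrt{2/\varepsilon}$, with $\ell=\infty$ when $\varepsilon=0$.

**Lemma 5.** *Let $w_*(\varepsilon)$ be the small root of $\Phi(w)=-\varepsilon$ in the upper half-plane. If $\gamma_\pm(\varepsilon)$ are smooth and positive, then as $\varepsilon\downarrow0$,*
$$\mathcal L(\varepsilon):=\int_{-\gamma_+(\varepsilon)}^{\gamma_-(\varepsilon)}\frac{dw}{g(w,\varepsilon)}=\operatorname{Re}\frac{2\pi i}{w_*(\varepsilon)}+\tau(\varepsilon)+O(\varepsilon^n)$$
*for every $n$, where $\tau$ is smooth at $0$. Moreover $\mathcal L=\ell+O(1)$ and $\mathcal L'=O(\varepsilon^{-3/2})$.*

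*Proof.* The formal series $g$ has a root $\hat w=i\sqrt{2\varepsilon}/\sigma+\cdots$ in $\mathbb C[[\sqrt\varepsilon]]$. At this root, $\mathcal D^kw=0$ for $k\ge1$. Hence (4) gives $\Phi(\hat w)=-\varepsilon$, so $\hat w$ is the series of $w_*$.

Put $\lambda=-g_w(\hat w,\varepsilon)\ne0$. At $\hat w$ we have $\partial_w\mathcal D^kw=\lambda^k$. Differentiating (4) therefore gives $\Xi(\hat w,\lambda)=0$, where
$$\Xi(w,\lambda)=\sum_k\lambda^k\frac{\partial\Theta}{\partial u_k}(w,0,\dots)=\frac{\mathbb E\big[e^{\beta wY-\alpha wY'}(e^{\lambda(Y-Y')}-1)\big]}{\mathbb Ee^{\beta wY-\alpha wY'}}.$$
This function vanishes at $\lambda=0$. Interchanging $Y$ and $Y'$ shows that it also vanishes at $\lambda=-w$. Its quadratic part is $\sigma^2\lambda(\lambda+w)$, so it is $\lambda(\lambda+w)$ times a unit. Thus
$$g_w(\hat w,\varepsilon)=\hat w.\tag{5}$$

Malgrange preparation and division give, near the origin,
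$$\frac1g=\frac{e_0+e_1(w-d)}{(w-d)^2+h}+\text{a smooth function}.$$
Here $e_0,e_1,d,h$ are smooth real functions of $\varepsilon$, with $d(0)=0$, $e_0(0)=2$ and $h=2\varepsilon/\sigma^2+O(\varepsilon^2)$. Integration shows that $\mathcal L-\pi e_0/\sqrt h$ is smooth in $\varepsilon$. Formally $\hat w=d+i\sqrt h$, and
$$\operatorname{Re}\frac{2\pi i}{g_w(\hat w,\varepsilon)}=\frac{\pi e_0}{\sqrt h}.$$
Now apply (5). ∎

For $\gamma>0$, solve $w'=-g(w,\varepsilon)$ with $w(0)=\gamma$. If $\varepsilon>0$, the solution reaches $-1$ at a time $\ell_1=\ell+O(1)$. If $\varepsilon=0$, put $\ell_1=\infty$. Define the *profile*
$$U(s;\varepsilon,\gamma)=\int_0^{\min(s,\ell_1)}w.$$

**Lemma 6.** *Let $\varepsilon\ge0$ be small, and let $\gamma$ range over a compact subset of $(0,\infty)$.*

*(a) The profiles are uniformly tame, and $TU-U+\varepsilon$ is uniformly rapid on $[0,2\ell/3]$. For $\varepsilon>0$, we have $|U|\le C\log\ell$.*

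*(b) For $\varepsilon=0$, we have $w=2/s+O(s^{-2}\log s)$ as $s\to\infty$.*

*(c) If $\gamma(\varepsilon)$ is a polynomial with $\gamma(0)>0$, then for each $j$ and all $s\ge0$,*
$$U(s;\varepsilon,\gamma(\varepsilon))=\sum_{i\le j}\varepsilon^iU_i(s)+O\big(\varepsilon^{j+1}\langle s\rangle^{C_j}\big),$$
*where the Taylor coefficients $U_i$ have polynomial growth.*

*Proof.* Integrating $dw/g$ from either end of $[0,\ell_1]$ gives
$$|w|+\sqrt\varepsilon\le \frac C{1+\min(s,\ell_1-s)}.$$
This proves tameness and the bound on $U$. A smooth function whose Taylor series has weight at least $k$ is $O((|w|+\sqrt\varepsilon)^k)$. So on $[0,3\ell/4]$ we have $U^{(k)}=O(\langle s\rangle^{-k})$, and (4) gives $\sum_{j\le n}\Theta_j+\varepsilon=O(\langle s\rangle^{-n-1})$. Lemma 4(b),(c), with $t=8/s$, proves (a).

Part (b) follows from $(1/w)'=\frac12+O(w)$.

For (c), each $\partial_\varepsilon^jw$ solves a linear equation with coefficient $-g_w$. Its forcing is a polynomial in the lower derivatives, with bounded coefficients. On $[0,3\ell/4]$ we have $|g_w|\le C/\langle s\rangle$, so Gronwall's inequality gives polynomial bounds by induction. Taylor's formula proves (c) on this interval. Outside it, $\varepsilon\langle s\rangle^2\ge c$, and the estimate is immediate. ∎

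## 5. A critical solution on the half-line

**Proposition 7.** *There is a locally bounded $u_0$ with $Tu_0=u_0$ and $u_0=2\log s+O(s^{-1/2})$ as $s\to\infty$.*

*Proof.* **Step 1: a subsolution.** By (E1) and (E2), $Q_1Q_2(s,[s+1,\infty))\ge c$ for all $s\ge0$. By (3), there is therefore $C_1>0$ such that
$$Tu(s)\ge u(s+1)-C_1\qquad\text{for every nondecreasing }u.\tag{6}$$
Put $Z=C_1+2$ and $h(z)=z^2/2-z^{5/2}$. For small $\delta>0$, solve
$$z'=-h(\min(z,\delta)),\qquad z(0)=Z,$$
and let $\underline u$ be a primitive of $z$. Then $|z'|\le\delta^2$, $0\le(1/z)'\le\frac12$ and $|z''|\le z^3$.

We claim that $T\underline u\ge\underline u$ for small $\delta$. Otherwise the inequality fails at points $s=s_\delta$ along a sequence $\delta\to0$, and we may assume $z(s_\delta)\to z_*\in[0,Z]$.

If $z_*=Z$, then $\underline u(s+1)-\underline u(s)\to Z$, which contradicts (6). So $z_*<Z$, and hence $s_\delta\to\infty$.

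If $z_*>0$, then $\underline u(s+y)-\underline u(s)\to z_*y$ locally uniformly. Discarding long jumps in (3) decreases $T\underline u$. Discard those above a fixed length, let $\delta\to0$, and then let that length grow. This gives $\liminf(T\underline u-\underline u)(s)\ge\Phi(z_*)>0$, a contradiction.

If $z_*=0$, put $t=z(s)$, so that $1/t\le s$. On $[s-1/t,s+1/t]$ the slope is at most $2t$. Let $\tilde u$ be continuous, equal to $\underline u$ on this interval, and constant on each side of it. It is uniformly tame. Discarding jumps longer than $1/(2t)$ shows that $T\underline u(s)\ge T\tilde u(s)-O(t^3)$. Since $h$ increases near $0$, Lemma 4 gives
$$(T\underline u-\underline u)(s)\ge\sigma^2\big(z'(s)+t^2/2\big)-Ct^3\ge\sigma^2t^{5/2}-Ct^3>0.$$
This proves the claim.

Fix such a $\delta$. Eventually $(1/z)'=\frac12-z^{1/2}$, and so $0\le z-2/s=O(s^{-3/2})$ for large $s$. Choose the additive constant so that, for large $s$,
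$$2\log s-Cs^{-1/2}\le\underline u(s)\le2\log s.$$

**Step 2: supersolutions away from the boundary.** For $H\ge1$, put
$$\varphi_H=\langle s\rangle+\langle s\rangle^{1/2}+H\langle s\rangle^{1/4},\qquad\overline u_H=2\log\varphi_H .$$
Uniformly in $H$, Lemma 4 gives
$$T\overline u_H-\overline u_H=2\sigma^2\varphi_H''/\varphi_H+O(s^{-3})\le-cs^{-5/2}+O(s^{-3}).$$
Fix $R$ such that this is negative for all $s\ge R$ and all $H$. Fix $H_*$ such that $\underline u\le\overline u_{H_*}$ everywhere.

The sequence $u^{(n)}=T^n\underline u$ increases, and each term differs from $\underline u$ by a bounded function. Let $H_n$ be the least $H\ge H_*$ with $u^{(n)}\le\overline u_H$ on $[0,R]$. Induction on $j\le n$ gives $u^{(j)}\le\overline u_{H_n}$ everywhere.

If $(H_n)$ is bounded, monotone convergence shows that $u_0=\lim u^{(n)}$ has the required properties.

**Step 3: $(H_n)$ is bounded.** Suppose instead that $H=H_n\to\infty$. Put $f=f_n=(e^{u^{(n)}}/H^2)^{1/p}$. Then
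$$f^{p-1}\le S^*[(Sf)^{p-1}],\qquad f^p\le C\big(\langle s\rangle^{1/2}+\langle s\rangle^2H^{-2}\big),\qquad\sup_{[0,R]}f\ge1.\tag{7}$$
Let $\chi(s)=e^{-s/H}$. The first inequality gives
$$\int(f\chi)^p\le\int(Sf)^{p-1}S(f\chi^p).$$
Bound $(S(f\chi)(r))^p$ from below by the tangent to $x^p$ at $x=\chi(r)Sf(r)$. Writing $y=(r-s)/H$, we obtain
$$\|f\chi\|_p^p-\|S(f\chi)\|_p^p\le\iint(Sf(r))^{p-1}k(r,s)f(s)\chi(r)^p\big[e^{py}-1-p(e^y-1)\big]\,ds\,dr .$$
The bracket is at most $Cy^2e^{p|y|}$. By (7) and the exponential moments of $k$, the right side is at most
$$CH^{-2}\int_0^\infty\big(\langle r\rangle^{1/2}+\langle r\rangle^2H^{-2}\big)e^{-pr/H}dr=O(H^{-1/2}).$$

By (E3), $f_n\to0$ in $L^p$ on every bounded interval. Since $f_n\le C\langle s\rangle^{2/p}$, it follows that $Q_2f_n\to0$ almost everywhere, with a uniform polynomial bound. By (E1) and the uniform integrability in (E2),
$$S^*[(Sf_n)^{p-1}]=e^{\beta T0}Q_1[(Q_2f_n)^{p-1}]\longrightarrow0$$
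uniformly on $[0,R]$. This contradicts (7). ∎

## 6. Behaviour at infinity

Write $\bar Y=Y-\mathbb EY$ and $\bar Y'=Y'-\mathbb EY$, and define
$$\Delta v(s)=\mathbb Ev(s+Y-Y')-v(s),\qquad\Gamma v(s)=2\,\mathbb E\big[(\beta\bar Y-\alpha\bar Y')\,v(s+Y-Y')\big].$$
For bounded $v$, write $v\in\mathcal O_d$ if $\|v-v(s)\|_{s,n}=O(s^{-d})$ for some $n$, as $s\to+\infty$. In that case $\Gamma v=O(s^{-d})$.

Let $u$ be a profile with $\varepsilon=0$, plus a rapid function. By Lemma 6(b),
$$u(s+y)-u(s)=2y/s+O\big(s^{-3/2}\langle y\rangle^C\big).$$
The weight $W$ for $T_\infty$ is therefore $1+\frac2s(\beta\bar Y-\alpha\bar Y')$, up to $s^{-3/2}$ times a polynomially bounded function of $Y,Y'$. Applying this to $v-v(s)$ and using Lemma 4(b) gives
$$(P_u-I)v=\Delta v+s^{-1}\Gamma v+O(s^{-d-3/2})\qquad(v\in\mathcal O_d).\tag{8}$$

**Lemma 8.** *Let $v$ be bounded, with $v=O(s^{-1/2})$ as $s\to+\infty$. Suppose that, whenever $v\in\mathcal O_d$,*
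$$\Delta v+s^{-1}\Gamma v=O\big(s^{-d-3/2}+s^{-2d}\big).\tag{9}$$
*Then $v=c/s+O(s^{-11/10})$ for some $c$. If $c=0$, then $v$ is rapid.*

*Proof.* Fix an even Schwartz function $\phi$ whose Fourier transform is real, compactly supported and equal to $1$ near $0$. Put $f^\sharp=\phi*f$. We first show that, for $f$ of polynomial growth,
$$\Delta f=O(s^{-m})\quad\Longrightarrow\quad f-f^\sharp=O(s^{-m}),\quad(f^\sharp)''=O(s^{-m}).\tag{10}$$

The symbol of $-\Delta$ is $1-|\hat\mu|^2$. Its only zero is a double zero at the origin, and it tends to $1$ at infinity. Choose a smooth $\zeta\ge0$ with $\zeta(0)=1$, supported where $\hat\phi=1$. Then
$$\frac{1-\hat\phi}{1-|\hat\mu|^2}=\frac{1-\hat\phi}{1-|\hat\mu|^2+\zeta}.$$
Wiener's lemma says that an element of $\mathbb C\delta_0\oplus L^1(\langle y\rangle^ndy)$ is invertible if its Fourier transform has no zero on $\mathbb R\cup\{\infty\}$. So this quotient is the transform of a measure with finite absolute moments of all orders. The same is true of $\xi^2\hat\phi(\xi)/(1-|\hat\mu(\xi)|^2)\in C_c^\infty$. Convolution with such measures preserves the bound $O(s^{-m})$ for functions of polynomial growth. This proves (10).

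It now suffices to prove, for $a\ge1/2$, that
$$v=O(s^{-a})\quad\Longrightarrow\quad v=c/s+O(s^{-a-1/5}),\tag{11}$$
since both conclusions follow by iterating (11).

Initially $v\in\mathcal O_a$. Suppose $v\in\mathcal O_d$ with $a\le d<a+1$. By (9), $\Delta v=O(s^{-m})$ with $m=\min(d+1,2d)$. Interpolating between $v^\sharp=O(s^{-a})$ and $(v^\sharp)''=O(s^{-m})$ gives $(v^\sharp)'=O(s^{-(a+m)/2})$. By (10), $v\in\mathcal O_{(a+m)/2}$. Repeating this step drives $d$ towards $a+1$. We may therefore take $d=a+7/8$, and then $\Delta v=O(s^{-d-1})$.

For $\psi(s)=sv(s)$, direct calculation gives
$$\Delta\psi=s\big(\Delta v+s^{-1}\Gamma v\big)+(\alpha-\beta)\,\mathbb E\big[(\bar Y+\bar Y')\,v(s+Y-Y')\big].$$
The last expectation annihilates affine functions, so it is $O(s^{-d-1})$ by (10). Hence
$$\Delta\psi=O\big(s^{-d-1/2}+s^{1-2d}\big)=O(s^{-a-5/4}).$$
Apply (10) to $\psi$ and integrate twice. There is no linear term, because $\psi=o(s)$. We obtain $\psi=c+O(s^{4/5-a})$, which is (11). ∎

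**Proposition 9.** *(a) After adding a constant, $u_0=U(\cdot\,;0,\gamma_0)+v_0$, with $\gamma_0>0$ and $v_0$ rapid.*

*(b) Let $P=P_{u_0}$ and $w_0=U'(\cdot\,;0,\gamma_0)$. For every rapid $f$ there are $c\in\mathbb R$ and a rapid $v$ such that $(I-P)(cw_0+v)=f$.*

*Proof.* (a) Take any profile $U$ with $\varepsilon=0$. Choose the constant so that $v=u_0-U-\text{const}=O(s^{-1/2})$. If $v\in\mathcal O_d$, Lemma 4(a), applied to $v-v(s)$, gives
$$0=Tu_0-u_0=(TU-U)+(P_U-I)v+O(s^{-2d}).$$
By (8) and Lemma 6(a), condition (9) holds. So $v=c/s+O(s^{-11/10})$.

The flow of $w'=-g(w,0)$ on $(0,\infty)$ is complete. Hence $U(s+c/2)$ equals another profile plus a constant for large $s$. By Lemma 6(b),
$$U(s+c/2)=U(s)+c/s+O(s^{-3/2}).$$
For this new profile the coefficient of $1/s$ vanishes, so Lemma 8 makes the remainder rapid.

(b) Formula (8) gives
$$(P-I)\langle s\rangle^{-1/2}=-\tfrac14\sigma^2s^{-5/2}+O(s^{-3}).$$
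For large $R$, the function $\chi=\min(\langle s\rangle^{-1/2},\langle R\rangle^{-1/2})$ therefore satisfies $(I-P)\chi\ge c\langle s\rangle^{-5/2}$ for $s\ge R$. The same holds for $s\le R$, because $P(s,[R+1,\infty))$ is bounded below there by (E2) and Lemma 4(a).

Thus $y=\sum_{n\ge0}P^nf$ converges absolutely, $|y|\le C\chi$, and $(I-P)y=f$. By (8) and Lemma 8, $y-cw_0=O(s^{-11/10})$ for some $c$.

Next we show that $(I-P)w_0$ is rapid. Write $U=U(\cdot\,;0,\gamma_0)$. For $0\le t\le1$, the function $u=U(\cdot+t)+v_0$ has a uniformly rapid residual $Tu-u$, by Lemmas 6(a) and 4(a). By Taylor's formula, this residual is $t(P-I)w_0+O(t^2)$, uniformly in $s$. Taking $t=\langle s\rangle^{-n}$ proves the assertion.

Lemma 8 now applies to $v=y-cw_0$ and shows that $v$ is rapid. ∎

## 7. Boundary layers to all orders

**Proposition 10.** *For every $J$ there are a real polynomial $\gamma(\varepsilon)=\sum_{j\le J}\gamma_j\varepsilon^j$, with $\gamma_0>0$, and rapid functions $v_0,\dots,v_J$ such that*
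$$u_\varepsilon=U(\cdot\,;\varepsilon,\gamma(\varepsilon))+\sum_{j\le J}\varepsilon^jv_j$$
*satisfies $F_\varepsilon:=Tu_\varepsilon-u_\varepsilon+\varepsilon=O(\varepsilon^J)$ uniformly on $[0,2\ell/3]$.*

*Proof.* Take $\gamma_0,v_0$ from Proposition 9. For any choice of the other coefficients, Lemmas 6(a) and 4(a) give
$$|F_\varepsilon(s)|\le C_n\langle s\rangle^{-n}\qquad(0\le s\le2\ell/3,\ \text{all }n).\tag{12}$$
Expand $T$ along the uniformly tame segment from $u_0$ to $u_\varepsilon$. Lemmas 4(a) and 6(c) give
$$F_\varepsilon=\sum_{i=1}^j\varepsilon^iF^{[i]}+O\big(\varepsilon^{j+1}\langle s\rangle^{C_j}\big).\tag{13}$$
Here $F^{[j]}$ is $(P-I)(U_j+v_j)$ plus terms determined by the coefficients of index less than $j$.

Suppose $F^{[1]}=\dots=F^{[j-1]}=0$, and provisionally set the remaining coefficients to zero. For large $s$, take $\varepsilon=s^{-m}$ in (12) and (13), with $m\ge3$ arbitrary. This shows that $F^{[j]}$ is rapid. By Proposition 9(b), $F^{[j]}=(I-P)(cw_0+v)$ with $v$ rapid.

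Since the equation for $w$ is autonomous,
$$\partial_\gamma U(s;0,\gamma_0)=\frac{\gamma_0-w_0(s)}{g(\gamma_0,0)}.$$
Choosing $\gamma_j=-c\,g(\gamma_0,0)$ and $v_j=v$ therefore adds $cw_0+v$ and a constant to $U_j+v_j$. This makes $F^{[j]}=0$.

After $J$ steps, (13) gives $F_\varepsilon=O(\varepsilon^{J+1}\langle s\rangle^C)$. Use this when $\langle s\rangle\le\varepsilon^{-1/C}$, and use (12) otherwise. ∎

## 8. Proof of Theorem 1

Fix a large $J$. Apply Proposition 10 at both ends. This gives polynomials $\gamma_\pm$, functions $u^\pm_\varepsilon$, and their rapid parts $v^\pm_\varepsilon$.

For large $N$, Lemma 5 provides $\varepsilon\asymp L^{-2}$ with $\mathcal L(\varepsilon)=L$, and then $L=\ell+O(1)$. The solution of $w'=-g(w,\varepsilon)$ with $w(0)=\gamma_-(\varepsilon)$ satisfies $w(L)=-\gamma_+(\varepsilon)$. Define
$$u(s)=\int_0^sw+v^-_\varepsilon(s)+v^+_\varepsilon(L-s),\qquad0\le s\le L .$$
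For every $n$, we have
$$u=u^-_\varepsilon+O(L^{-n})\ \text{ on }[0,3L/4],\qquad u=u^+_\varepsilon(L-\cdot)+\text{const}+O(L^{-n})\ \text{ on }[L/4,L].$$

We compare $e^{\beta T_Lu}$ with the corresponding half-line expression, using the left end for $s\le L/2$ and the right end for $s\ge L/2$. The functions $u$ and $u^\pm_\varepsilon$ are $O(\log L)$, and $x\mapsto x^{p-1}$ is locally Hölder with polynomially growing constants. So discarding jumps longer than $L/8$ changes each expression by $O(e^{-cL})$. For $s\ge L/2$, replacing $k_-(r,s)$ by $\mu(r-s)$ in what remains also costs $O(e^{-cL})$, by (H2).

The half-line expressions are at least $L^{-C}$, by (3). We may therefore take logarithms, and Proposition 10 gives
$$T_Lu-u=-\varepsilon+O(\varepsilon^J)\quad\text{uniformly on }[0,L].$$
By (2), $\varepsilon_N=\varepsilon+O(\varepsilon^J)$. Since $L-\log N$ is smaller than every power of $\varepsilon$, Lemma 5 gives
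$$\log N=\operatorname{Re}\frac{2\pi i}{w_N}+\tau(\varepsilon_N)+O\big(\varepsilon_N^{J-3/2}\big).$$
Expand $\tau$ at $0$. Coefficients of an asymptotic expansion along the positive null sequence $\varepsilon_N$ are unique, so those obtained for different $J$ agree. This proves (ii).

For (i), put $X=\log N-\tau_0$ and $\omega=\sqrt{2\varepsilon_N/c_2}$. We have
$$\Phi(w)=\tfrac12c_2w^2(1+a_1w+a_2w^2+\cdots),\qquad a_1=\frac{(\beta-\alpha)c_3}{3c_2},\quad a_2=\frac{(1-3b)c_4}{12c_2}.$$
Solving $\Phi(w_N)=-\varepsilon_N$ gives a convergent Laurent series
$$\frac1{w_N}=\frac1{i\omega}+\frac{a_1}2+i\lambda\omega+\cdots,\qquad \lambda=\frac{a_2}2-\frac{3a_1^2}8 .$$
By (ii), $X$ has a complete expansion in $\omega$, beginning
$$X=\frac{2\pi}\omega-2\pi\lambda\omega+O(\omega^2).$$
Reversion of asymptotic power series gives a complete expansion of $\omega$ in $1/X$, with
$$\omega^2=\frac{4\pi^2}{X^2}-\frac{32\pi^4\lambda}{X^4}+O(X^{-5}).$$
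Finally, $\log(\Lambda/\|A_N\|_p)=bc_2\omega^2/2$ and $(\beta-\alpha)^2=1-4b$. These give the stated values of $B_2$, $B_3$ and $B_4$. ∎

## 9. The phase of the Hilbert matrix in ℓ²

**Corollary 11.** *For $H=(1/(n+k-1))$ and $p=2$, we have $\kappa=\gamma_E+9\log2$. In particular,*
$$\|H_N\|_2=\pi-\frac{\pi^5}{2\log^2N}+\frac{\pi^5(\gamma_E+9\log2)}{\log^3N}+O\Big(\frac1{\log^4N}\Big).$$

*Proof.* When $p=2$, the map $T_\infty$ acts linearly on $e^{u/2}$ and fixes affine functions. We may thus take $g(w,0)=w^2/2$ near $0$. The slopes at the two ends are then $w_0=2/(s+a_\pm)$ for large $s$.

For small fixed $\delta$, the proof of Lemma 5 gives $\int_{-\delta}^\delta dw/g=\ell-4/\delta+o(1)$. The two remaining pieces of $\mathcal L$ tend to $2/\delta-a_\pm$. Hence $\kappa=a_-+a_+$, where
$$e^{u_0/2}=C\,(s+a_\pm+o(1))$$
at the respective ends. Sections 6–8 apply to any $u_0$ with the properties in Proposition 7, so it suffices to exhibit one at each end.

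We use Mehler's identity and the standard asymptotics of the Legendre function $\mathsf P=P_{-1/2}$:
$$\int_1^\infty\frac{\mathsf P(y)}{x+y}\,dy=\pi\mathsf P(x),\qquad\mathsf P(y)=\frac{\sqrt2}{\pi\sqrt y}\big(\log 8y+o(1)\big).$$
At the right end, $e^{s/2}\mathsf P(e^s)$ is a positive fixed point of $S=S^*$. Thus $a_+=3\log2$.

For the left end, put $G(t)=(1-t)^{-1}\mathsf P\big(\frac{1+t}{1-t}\big)$. Mehler's identity becomes
$$\int_0^1\frac{G(t)}{1-zt}\,dt=\pi G(z).$$
So $x_n=\int_0^1t^{n-1}G(t)\,dt$ satisfies $Hx=\pi x$. Near $t=1$,
$$G(t)=C(1-t)^{-1/2}\Big(\log\frac{16}{1-t}+o(1)\Big).$$
Differentiating the beta integral gives $x_n=C'n^{-1/2}(\log n+\gamma_E+6\log2+o(1))$. The fixed point $e^{s/2}x_{\lfloor e^s\rfloor}$ therefore gives $a_-=\gamma_E+6\log2$. ∎
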